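# Short proofs of the optimal prophet inequalities from samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein, Wang and Weinberg proved that a gambler who has one sample from each distribution, and uses the largest sample as a threshold, earns half of the expected maximum. We prove this with one swap and one subtraction. The proof has no case analysis or conditioning, and it holds against the almighty adversary. We also prove their theorem for i.i.d. values by counting ranks. With $m$ samples and $n$ values we obtain the ratio $\alpha\,(m+1)/(m+n)$, where $\alpha\approx0.745$ is optimal for a known distribution.

## 1. Results and previous work

A gambler sees independent nonnegative values $X_1,\dots,X_n$ one at a time and may accept one of them, at the moment it arrives. The reward $R$ is the accepted value, or $0$ if none is accepted. The prophet earns $M=\max_i X_i$. The gambler does not know the distributions but has independent samples from them.

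As in [RWW], ties between draws are broken by giving each draw an independent uniform tag, which stays with it. Any two draws are then almost surely strictly ordered. Comparisons with a fixed level $v$ ignore the tags.

The paper [RWW] has two main results, and we reprove both.

### One sample from each distribution

**Theorem 1** ([RWW]; see also [W]). *Let $Y_i$ be an independent sample from the distribution of $X_i$, and accept the first value exceeding $T=\max_iY_i$. The arrival order may be chosen by an almighty adversary, who sees all values and samples. Then*
$$\Pr[R>v]\ge\tfrac12\Pr[M>v]\quad\text{for all }v\ge0,\qquad\text{and hence}\qquad \mathbb E R\ge\tfrac12\,\mathbb E M .$$

The constant $1/2$ is optimal even for known distributions [KS]. I know of the following earlier proofs.

* The original proof fixes the unordered pairs $\{X_i,Y_i\}$, sorts the $2n$ numbers, finds a pivotal index, and compares two geometrically weighted sums.
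* Ezra [E, §5] proved the tail inequality above by conditioning on $T$, bounding products of distribution functions, and integrating.
* Nuti and Westbrook [NW] extended the theorem to $k$ choices, using tail inequalities, the symmetry within pairs, and two decorrelation lemmas.
* Correa et al. [C+] reduce to a limiting worst-case instance and use a differential equation.
* The simplest is in the appendix of Zhang [Z]. It splits into the cases $T>v$ and $T\le v$. With $F=\Pr[M\le v]$, the first case contributes $(1-F)^2/2$. In the second, it conditions on the first index whose value exceeds $v$, compares the conditional laws of the earlier values and samples, and obtains $F(1-F)/2$. As written, it treats a fixed arrival order.

**What is new.** The tail formulation and the symmetry between values and samples come from these papers. The new step is to bound the probability of *stopping too low*, and to subtract it from the probability of stopping, which is exactly $1/2$. This removes the case split, the conditioning and the product computations. The arrival order never enters the argument.

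### Identical distributions

Suppose all values and $m$ samples come from one distribution. If the distribution is known, the optimal ratio is $\alpha\approx0.745$ [HK, K, CFHOV]. For fixed $\varepsilon$, the ratio $\alpha-\varepsilon$ was obtained from $O(n^2)$ samples in [CDFS]. The second result of [RWW] is that $O(n/\varepsilon^6)$ samples give $\alpha-O(\varepsilon)$. Its proof uses truncation, a geometric net of quantiles, Chernoff bounds and a union bound. The best bound I know is $O(n/\varepsilon)$, which Correa, Cristi, Epstein and Soto [CCES2] derive from a linear programming analysis of a more general problem.

**What is new.** Theorem 2 gives the ratio $\alpha\,(m+1)/(m+n)$ for every $m$ and $n$, using thresholds fixed before the first value arrives. The resulting rate $O(n/\varepsilon)$ matches [CCES2]. The contribution is a short counting proof of this explicit bound, with no concentration inequality or linear program. Theorem 3 covers the exact algorithm of [RWW] and its distribution-by-distribution guarantee, with $n/\varepsilon^4$ samples in place of $O(n/\varepsilon^6)$.

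The proofs use no previous result about samples. As in [RWW], the value $\alpha$ is imported from the known-distribution problem.

## 2. Proof of Theorem 1

The gambler stops if and only if $M>T$. By symmetry, this has probability $1/2$.

Fix $v\ge0$, and call a pair $(X_i,Y_i)$ *low* if both entries are at most $v$. If the gambler accepts some $X_i\le v$, then $Y_i\le T<X_i\le v$. So pair $i$ is low and $X_i$ beats every $Y$. In particular,
$$T\le v,\quad\text{and the largest entry of the low pairs is an }X. \tag{$*$}$$

Swap the two entries of every low pair. This preserves the joint distribution, because the pairs are independent and each has a symmetric law on the square $[0,v]^2$. The swap does not affect whether $T\le v$, but it turns the $X$ in $(*)$ into a $Y$. Thus $(*)$ and its image are disjoint, equally likely subevents of $\{T\le v\}$. Therefore
$$\Pr[R>v]\;\ge\;\Pr[\text{stop}]-\Pr[(*)]\;\ge\;\tfrac12-\tfrac12\Pr[T\le v]\;=\;\tfrac12\Pr[M>v].$$
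Integrate over $v$. ∎

**Remarks.**

1. The proof uses only that the pairs are independent and that each pair is exchangeable. So it also covers the two-sided game of Googol [CCES1], where each pair consists of two fixed numbers in random order. This is the stronger, conditional statement that the original proof establishes.
2. Suppose there are $k$ samples from each distribution and $T$ is the largest of them all. The gambler stops with probability $1/(k+1)$. Replacing the swap by cyclic shifts of the low $(k+1)$-tuples gives $\Pr[R>v]\ge\Pr[T>v]/(k+1)$. This recovers the guarantee of [C+, Corollary 4].

## 3. Identical distributions

For $p\in[0,1]^n$, the *quantile rule* $p$ accepts the first $X_i$ that lies in the top $p_i$-fraction of the distribution. If $\Pr[X_1>v]=u$, its reward exceeds $v$ with probability
$$g_p(u)=\sum_{i=1}^n\min(p_i,u)\prod_{j<i}(1-p_j).$$
The rule has *ratio $\gamma$* if its expected reward is at least $\gamma\,\mathbb EM$ for every distribution. Applying this to $\{0,1\}$-valued distributions gives
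$$g_p(u)\ge\gamma\,\bigl(1-(1-u)^n\bigr)\qquad(0\le u\le1). \tag{1}$$

**Known-distribution theorem** [CFHOV]. *For every $n$, some quantile rule has ratio $\alpha$.*

(In [CFHOV] the $p_i$ are drawn independently at random. Since $g_p$ is concave in each $p_i$, they may be replaced by their means.)

Now take $m$ samples. For $k\in\{0,\dots,m+1\}^n$, the *rank rule* $k$ accepts the first $X_i$ that exceeds $\tau_i$, the $k_i$-th largest sample. We set $\tau_i=+\infty$ if $k_i=0$, and $\tau_i=-\infty$ if $k_i=m+1$.

**Theorem 2.** *Let the quantile rule $p$ have ratio $\gamma$. Independently for each $i$, round $(m+1)p_i$ up or down to a random integer $k_i$ with mean $(m+1)p_i$. Then the rank rule $k$ satisfies*
$$\mathbb ER\ \ge\ \gamma\,\frac{m+1}{m+n}\;\mathbb EM .$$
*In particular, $m\ge n/\varepsilon$ samples suffice for the ratio $(1-\varepsilon)\alpha$.*

We use the standard device of pooling the samples and values (see, for example, [CDFS, CCES2]). There are $N=m+n$ draws. Fix $v\ge0$, and let $H$ be the number of draws exceeding $v$. The relative order of the $N$ draws is uniformly random and independent of $H$.

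**Lemma.** *Every fixed rank rule $k$ satisfies*
$$\Pr[R>v\mid H]\ \ge\ \sum_{i=1}^n\frac{\min(k_i,H)}{N}\prod_{j<i}\Bigl(1-\frac{k_j}{m+1}\Bigr). \tag{2}$$

*Proof.* Let $A_i$ be the event that $X_j<\tau_j$ for all $j<i$. If $A_i$ occurs and $X_i$ is among the top $\min(k_i,H)$ draws, then $X_i$ is accepted and exceeds $v$. The event $A_i$ depends only on the relative order of the draws other than $X_i$, so it is independent of the rank of $X_i$. Hence
$$\Pr[R>v\mid H]\ge\sum_i \frac{\min(k_i,H)}N\,\Pr[A_i].$$

To bound $\Pr[A_i]$, insert $X_1,\dots,X_{i-1}$ into the sorted list of samples one at a time, in nonincreasing order of $k_j$. Suppose the values inserted before $X_j$ all fell below their thresholds. Then they are also below $\tau_j$. So $X_j$ has at least $m+1$ equally likely slots, of which exactly $k_j$ are above $\tau_j$. Thus $\Pr[A_i]\ge\prod_{j<i}\bigl(1-k_j/(m+1)\bigr)$. ∎

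*Proof of Theorem 2.* Put $q=\min\bigl(1,H/(m+1)\bigr)$, and average (2) over the rounding. The $k_i$ are independent, and $x\mapsto\min(x,H)$ is affine between consecutive integers. So each $k_i$ is replaced by its mean, and (1) gives
$$\Pr[R>v\mid H]\ \ge\ \frac{m+1}{N}\,g_p(q)\ \ge\ \gamma\,\frac{m+1}{N}\bigl(1-(1-q)^n\bigr).$$

For the prophet we have $\Pr[M\le v\mid H]\ge(1-q)^n$. This is trivial if $q=1$, and otherwise
$$\Pr[M\le v\mid H]=\prod_{j=0}^{n-1}\Bigl(1-\frac H{N-j}\Bigr)\ge(1-q)^n,$$
because $N-j\ge m+1$. Hence $\Pr[R>v\mid H]\ge\gamma\frac{m+1}N\Pr[M>v\mid H]$. Average over $H$ and integrate over $v$. ∎

## 4. The exact algorithm of Rubinstein, Wang and Weinberg

Theorem 2 already gives a stronger sample bound than [RWW]. This section shows that the Lemma also yields their statements about their particular algorithm, Samples-CFHOV.

That algorithm starts from a quantile rule $p$ whose nonzero entries are at least $\varepsilon^2/n$. It chooses numbers $\tilde p_i$ with
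$$p_i/(1+\varepsilon)^2\le\tilde p_i\le p_i/(1+\varepsilon),$$
and runs the rank rule in which $k_i$ is $\tilde p_im$ rounded to an integer. Either direction of rounding is allowed below.

**Theorem 3.** *Let $0<\varepsilon\le1/5$ and $m\ge n/\varepsilon^4$. For every distribution, the expected reward of this algorithm is at least $1-5\varepsilon$ times that of the quantile rule $p$.*

*Proof.* Let $u=\Pr[X_1>v]$, so that $H\sim\mathrm{Bin}(N,u)$. For an integer $1\le k\le N$, put $f(u)=\mathbb E\min(k,H)$. Then $f(0)=0$, and $f$ is nondecreasing and concave because $f'(u)=N\Pr[\mathrm{Bin}(N-1,u)<k]$. At $u=k/N$, the variable $H$ has mean $k$ and variance at most $k$, so
$$f(k/N)=k-\tfrac12\,\mathbb E|H-k|\ge k-\tfrac12\sqrt k.$$
By concavity and monotonicity, for every $u$,
$$\frac{\mathbb E\min(k,H)}N\ \ge\ \Bigl(1-\frac1{2\sqrt k}\Bigr)\min\Bigl(\frac kN,\,u\Bigr). \tag{3}$$

If $p_i=0$, then $k_i=0$. Otherwise $p_im\ge\varepsilon^{-2}$, so rounding changes $\tilde p_im$ by at most $\varepsilon^2p_im$. This gives $(1-3\varepsilon)p_im\le k_i\le p_im$. Since also $m/N\ge1-\varepsilon$, we get
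$$\frac{k_i}{m+1}\le p_i,\qquad \frac{k_i}N\ge(1-4\varepsilon)p_i,\qquad \frac1{2\sqrt{k_i}}\le\varepsilon .$$
Averaging (2) over $H$ and applying (3) now gives $\Pr[R>v]\ge(1-5\varepsilon)\,g_p(u)$. Integrate over $v$. ∎

In [RWW], $p$ is the rule of [CFHOV] with its entries of size at most $\varepsilon^2/n$ set to zero. That known-distribution rule has ratio $\alpha-O(\varepsilon)$ [CFHOV, CDFS]. Theorem 3 therefore shows that Samples-CFHOV has ratio $\alpha-O(\varepsilon)$ with $\lceil n/\varepsilon^4\rceil$ samples.
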